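\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sx}{\mathsf x}
\newcommand{\se}{\mathsf e}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ (#1):}

\title[Drag-induced implosion for Vlasov/Navier--Stokes equations]{On drag-induced implosion for Vlasov/Navier--Stokes equations with degenerate viscosities}
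\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We show that a spray of particles can make a viscous gas implode. We consider the three-dimensional Vlasov/Navier--Stokes system with pressure $\rho^\gamma$, viscosities proportional to $\rho^\delta$, and drag force $\rho^m(u-\xi)$. For all Lam\'e constants and all $m>\max\{1,\delta,\gamma-\delta\}$, we construct radial classical solutions whose gas density becomes infinite at one point, at a prescribed time, while the gas velocity stays bounded. There is no external force, and the gas may start from rest. We treat the Cauchy problem with finite mass when $\delta>1$, and the problem in a ball without vacuum, with a regular inflow of particles, when $\delta\ge0$. The range of exponents includes cases in which radial flows of the gas alone are globally regular, so the singularity is created by the coupling. The kinetic data have any prescribed finite order of smoothness and of polynomial decay.
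\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether a spray of particles can create a singularity in the viscous gas that carries it. We write $f=f(t,x,\xi)\ge0$ for the distribution of the particles, and $\rho=\rho(t,x)$ and $u=u(t,x)$ for the density and velocity of the gas. In three space dimensions, the two phases obey the Vlasov/Navier--Stokes system
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf+\xi\cdot\nabla f+\nabla_\xi\cdot\big(\rho^m(u-\xi)f\big)=0,\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma-\nabla\cdot\mathbb S=\rho^m\int_{\R^3}(\xi-u)f\,d\xi,
\end{aligned}
\end{equation}
with the stress tensor
\[
\mathbb S=\rho^\delta\Big(\alpha\big(\nabla u+(\nabla u)^T\big)+\beta(\nabla\cdot u)\mathbb I_3\Big).
\]
Our standing assumptions are
\begin{equation}\label{param}
\alpha>0,\qquad 2\alpha+3\beta\ge0,\qquad \gamma>1,\qquad \delta\ge0,\qquad m>\max\{1,\delta,\gamma-\delta\}.
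\end{equation}

Systems of this form describe thin sprays. For a drag force proportional to the density, local classical solutions of the inviscid model are obtained in \cite{BD}, and the viscous model in one dimension is globally well-posed \cite{LS}. The study of singularities for \eqref{main} begins with Choi \cite{C17}. Choi and Jung \cite{CJ} construct local regular solutions with vacuum when
\begin{equation}\label{CJrange}
1<\delta\le\min\Big\{\frac{\gamma+1}2,\ 3,\ \frac{2m+1}3\Big\},
\end{equation}
building on \cite{LPZ}, and state a blow-up criterion for $\gamma<\frac53$ and $\gamma-\frac13<\delta<\gamma$. These blow-up arguments carry virial identities over from the gas to the mixture. They proceed by contradiction, and do not show where a singularity forms, what becomes infinite, or whether the particles play any role; see also Remark \ref{rem_virial}.

Much more is now known for the gas alone. Implosions with constant viscosities are constructed in \cite{MRRS,BCG,CGSS}, and Chen, Liu, and Zhu \cite{CLZ} reach certain exponents $\delta<\frac12$. In these solutions the viscosity is a perturbation of a self-similar Euler flow, and the velocity is unbounded. For larger $\delta$ the known results for radial flows go the other way. Under the Bresch--Desjardins relation $\beta=2\alpha(\delta-1)$, large radial solutions are global for $0.67661<\delta<1$ and $\gamma<6\delta-3$ \cite{Lei}, and, for suitable $\gamma$, when $\delta=1$ \cite{CZZ} or $\delta>1$ \cite{HL,HL2}. In particular, Huang and Li \cite[Theorem 2.3]{HL} prove the following. If
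\begin{equation}\label{HLrange}
\alpha=\tfrac12,\qquad \beta=\delta-1,\qquad 1<\delta<11.7,\qquad 2\delta-1\le\gamma<3\delta-1,
\end{equation}
then all compatible radial data in a ball, with $\rho_0>0$ and with $\pa_r\rho_0\ge0$ at the no-slip wall, generate global classical solutions. On the kinetic side, Huang, Wu, and Xiong \cite{HWX} obtain a gradient blow-up with bounded densities for the nonrelativistic Vlasov--Maxwell system. We know of no earlier example in which the drag force produces a singularity in a viscous compressible gas. We construct such examples here, and they exist also in the range \eqref{HLrange}.

We first fix some notation. The open unit ball is $B$, and $r=|x|$. A scalar, a vector field, or a distribution $f$ is called radial if it is invariant under the natural action of $O(3)$. We write $C,c$ for positive constants, and $g\asymp h$ if $cg\le h\le Cg$. The symbol $C_*$ is reserved for absolute constants, which depend on no parameter at all.

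\begin{definition}\label{def}
Let $\Omega=\R^3$ or $\Omega=B$, let $T>0$, and let $\ell\ge10$ be an integer. We call $(f,\rho,u)$ an \emph{imploding solution of order $\ell$} on $[0,T)\times\Omega$ if the following hold:
\begin{enumerate}
\item[(i)] $\rho\ge0$ and $u$ are $C^\infty$ on $([0,T]\times\overline\Omega)\setminus\{(T,0)\}$, and $u$ is bounded;
\item[(ii)] $f\ge0$ is $C^\ell$ for $(t,x)$ in the same set, and the functions $(1+|x|+|\xi|)^\ell\,\nabla^j_{t,x,\xi}f$, $j\le\ell$, are bounded when $(t,x)$ stays outside a neighborhood of $(T,0)$;
\item[(iii)] the system \eqref{main} holds pointwise for $t<T$;
\item[(iv)] $\rho(t,0)=c\,(T-t)^{-1/m}$ for $t$ close to $T$, and $\int_{\R^3}f(t,0,\xi)\,d\xi\to\infty$ as $t\to T$.
\end{enumerate}
\end{definition}

Our first result concerns the Cauchy problem with finite mass, which is the setting of the blow-up theorem in \cite{CJ}.

\begin{theorem}\label{T1}
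Assume \eqref{param} and $\delta>1$. Let $\rho_0,u_0\in C^\infty(\R^3)$ be radial and satisfy
\begin{enumerate}
\item[(i)] $\rho_0>0$ in $B$, $\rho_0=0$ outside $B$, and $\rho_0=e^{-1/(1-r)}$ for $r<1$ close to $1$;
\item[(ii)] $u_0$ is compactly supported in $B$.
\end{enumerate}
Then for every $T>0$ and $\ell\ge10$, there is a radial $f_0\ge0$ such that \eqref{main} has a radial imploding solution of order $\ell$ on $[0,T)\times\R^3$ with initial data $(f_0,\rho_0,u_0)$.
\end{theorem}

\begin{remark}
Condition \eqref{param} holds for all exponents in the blow-up theorem of \cite{CJ}, since there $m\ge\frac{3\delta-1}2>\delta>\gamma-\delta$. For any given $\gamma,\delta,\alpha,\beta$, it holds when $m$ is large. Both phases have finite mass, energy, and moment of inertia. Near the singular point the proof gives, with a large integer $b$,
\[
\rho\asymp\big(T-t+|x|^{1/b}\big)^{-1/m},\qquad |u|\le C(T-t)^{b-1}.
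\]
Thus the velocity tends to zero there, in contrast with the implosions of \cite{MRRS,BCG,CGSS,CLZ}.
\end{remark}

\begin{remark}\label{rem_virial}
We use the notation of the arXiv version of \cite{CJ} in this remark. The last step in the proof of \cite[Theorem 1.2]{CJ} gives a contradiction when $C_0>C_3C_2^{\,q}$ with $q=\frac32(\gamma-1)\in(0,1)$; the exponent $q$ is missing from the stated criterion. If $2\alpha+9\beta\ge0$, no data satisfy the corrected inequality. Indeed, $W^2\le4I(E-E_i)$ gives $J\ge E_i$ and $JE\ge E_iI$, so that at $t=0$
\[
C_0\le E_iI^q\le J^{1-q}(JE)^q\le C_3C_2^{\,q}.
\]
\end{remark}

The vacuum in Theorem \ref{T1} only serves to let the particles enter and leave the gas. Our second result removes it, and covers all $\delta\ge0$.

\begin{theorem}\label{T2}
Assume \eqref{param}. Let $\rho_0,u_0\in C^\infty(\overline B)$ be radial, with $\min\rho_0>0$ and $u_0=0$ on $\pa B$. Then for every $T>0$ and $\ell\ge10$, the system \eqref{main} has a radial imploding solution of order $\ell$ on $[0,T)\times B$ such that
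\[
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\pa B}=0,\qquad \inf\rho>0.
\]
\end{theorem}

\begin{remark}
The kinetic data in Theorem \ref{T2} are $f_0$ and the incoming trace of $f$ on $\pa B$. By Definition \ref{def} (ii), this trace is regular up to and including the time $T$. Take, for instance, $\rho_0=1$, $u_0=0$, and
\[
\gamma=\tfrac75,\qquad\delta=\tfrac65,\qquad m=2,\qquad\alpha=\tfrac12,\qquad\beta=\tfrac15.
\]
These values satisfy \eqref{param}, \eqref{CJrange}, and \eqref{HLrange}. No radial motion of this gas can implode by itself \cite[Proposition 4.1]{HL}, yet a spray drives it from rest to infinite density.
\end{remark}

\begin{remark}
Our $f_0$ has finite smoothness and polynomial decay, of arbitrarily high order. We do not obtain the Gaussian decay in $\xi$ assumed in \cite{CJ}, and we make no claim about stability. The case $m=1$ and the Cauchy problem without vacuum remain open.
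\end{remark}

Our strategy is to prescribe the gas flow and then to solve a linear problem for the particles. For radial solutions, the momentum equation holds as soon as $\int f\,d\xi$ equals a function $n_*$ computed from the flow. We produce $n_*$ by superposing fast beams of particles. At infinite speed this amounts to inverting an Abel transform, and the inverse is positive if $r^2n_*$ increases with $r$.

The difficulty is that the beams must be more and more concentrated as $t\to T$, while $f_0$ must stay regular. The drag force makes this possible, since it contracts phase-space volume at the rate $3\rho^m\asymp(T-t)^{-1}$. We design a flow in which particles can ride for a long time on a shrinking sphere before they are thrown toward the center. In similarity variables this sphere repels at a rate of order one, whereas the mass needed at time $t$ is smaller than $(T-t)^b$. Hence the contribution of the late beams to $f_0$ is very flat. To create the sphere, and to make $r^2n_*$ increasing, we add small rapid oscillations to the gas. Their mean effects are both proportional to $m-1$. The condition $m>\delta$ makes $r^2n_*$ increasing outside the collapsing core, and $m>\gamma-\delta$ makes the pressure a lower-order term.

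Several ingredients come from elsewhere. Designing a singular flow first and handling its residual afterwards is the viewpoint of the forced blow-up constructions \cite{CMZ,OAI}. Building a distribution with a given density from orbits is classical in stellar dynamics \cite{Edd,Sch}, and fast particles are used to prescribe densities in control theory \cite{Gl}. We also use second-order averaging \cite{SVM} and an iteration with smoothing in the manner of Nash and Moser \cite{Mo}.

Section \ref{sec_gas} constructs the gas flow. Section \ref{sec_beam} estimates the beams. In Section \ref{sec_blow} we assemble a nonnegative distribution with exactly the required density and prove both theorems. Two appendices treat the vacuum boundary and some calculus facts.

\section{Construction of the gas flow}\label{sec_gas}

\subsection{Reformulation \& scaling}
We shift time so that the data are given at $t=-T$ and the singular point is $(0,0)$. We set
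\[
Q:=([-T,0]\times\overline B)\setminus\{(0,0)\}.
\]
For a radial solution $(\rho,u)$ of the continuity equation, define
\[
\kappa:=\rho^m,\qquad E:=\kappa u,\qquad \cF:=\rho(\pa_tu+u\cdot\nabla u)+\nabla\rho^\gamma-\nabla\cdot\mathbb S.
\]
The characteristics of the kinetic equation solve
\begin{equation}\label{char}
\ddot x=E(t,x)-\kappa(t,x)\dot x .
\end{equation}
Let $n_*$ be a radial solution of
\begin{equation}\label{target}
\pa_tn_*+\nabla\cdot(n_*u)=-\nabla\cdot(\cF/\kappa).
\end{equation}
Suppose that a radial solution $f$ of the kinetic equation satisfies $\int f\,d\xi=n_*$ on $Q$. Then, for $t<0$, the field $\int\xi f\,d\xi-n_*u-\cF/\kappa$ is radial, $C^1$, and divergence-free in $B$. It therefore vanishes, and this is the momentum equation. So it suffices to prescribe the density of $f$.

Let $b$ be a large integer. Constants $C,c$ may depend on $b$. Put
\[
d(t,x):=(t^{2b}+|x|^2)^{\frac1{2b}},\qquad \sigma:=b+1-\frac\delta m>b,\qquad q_0:=\sigma-3b,
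\]
and
\[
\|g\|_{k,q}:=\max_{i+j\le k}\ \sup\, d^{\,-q+i+bj}\,|\pa_t^i\nabla^jg|,\qquad \|g\|_k:=\|g\|_{k,q_0}.
\]
The supremum is taken over the domain of $g$. We write $g\in S^q$ if $\|g\|_{k,q}<\infty$ for all $k$.

For $\tau:=-t>0$ and a small length $l_0$ to be chosen, we use the similarity variables
\[
s=-\log\tau,\qquad x=l_0\tau^bX,\qquad z=|X|,\qquad \rho=\tau^{-1/m}R,\qquad u=l_0\tau^{b-1}U\,\frac Xz .
\]
Then \eqref{char} becomes
\begin{equation}\label{chars}
X''=\Gamma X'+\Phi\,\frac Xz,\qquad \Gamma:=2b-1-R^m,\qquad \Phi:=R^m(U+bz)-b(b-1)z.
\end{equation}
If only the viscous part of $\cF$ is kept in \eqref{target}, and its solution $n$ is written as $\int_0^rn\,r^2dr=l_0\tau^\sigma N$, we get
\begin{equation}\label{eqN}
(\cD-\sigma)N=\Sigma:=z^2R^{-m}\Big((2\alpha+\beta)\,\pa_z\big(R^\delta\operatorname{div}U\big)-4\alpha\,\frac Uz\,\pa_zR^\delta\Big).
\end{equation}
Here $\cD=\pa_s+(U+bz)\pa_z$, and the continuity equation gives $\operatorname{div}U=-\frac1m-R^{-1}\cD R$. Neither \eqref{chars} nor \eqref{eqN} contains $l_0$.

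The goal of this section is the following result.

\begin{proposition}\label{P_gas}
Let the hypotheses of Theorem \ref{T1} or Theorem \ref{T2} hold, and let $b$ be large. There is a radial solution $(\rho,u)$ of the continuity equation on $Q$, with data $(\rho_0,u_0)$, with $u=0$ on $\pa B$, and with $\rho>0$ wherever $\rho_0>0$, which has the following properties.
\begin{enumerate}
\item[(i)] We have $\rho\in S^{-1/m}$ and $u\in S^{b-1}$. Near $(0,0)$ we have $\rho(t,0)=c\tau^{-1/m}$ and, for some $z_2>0$,
\begin{equation}\label{static}
u=0\quad\text{and}\quad\kappa=4b\,(r/l_0)^{-1/b}\qquad\text{if } z\ge z_2 .
\end{equation}
In the case of Theorem \ref{T1}, the functions $u$, $\cF/\kappa$, and all positive powers of $\rho$ vanish to infinite order on $\pa B$. The fields $\kappa\in S^{-1}$ and $E\in S^{b-2}$ have radial extensions to $\R^4\setminus\{0\}$ with bounded support. In the case of Theorem \ref{T1} these vanish for $r\ge1$.
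\item[(ii)] There are a slightly larger cylinder $Q'=([-T-c,c]\times\{r\le1+c\})\setminus\{(0,0)\}$ and a radial $n_*\in S^{q_0}$ on $Q'$ which solves \eqref{target} on $Q$ and satisfies
\begin{equation}\label{convex}
(2+x\cdot\nabla)n_*\ge c\,d^{q_0}\quad\text{on }Q'.
\end{equation}
\item[(iii)] For $V>0$, let $r_V(t)$, $t\le0$, be the radial characteristic given for small $\tau$ by $r(0)=0$ and $\dot r=-V-\int_0^r\kappa$, with $\kappa$ as in \eqref{static}. Fix $C_0>1$. Suppose that
\[
V\le C_0,\qquad -T\le t_1<0,\qquad C_0^{-1}\le V|t_1|^{1-b}\le C_0,
\]
and let $s_1=-\log|t_1|$. Consider a characteristic whose state $(X,X')(s_1)$ is within a small distance $c_0$ of that of $r_Ve$, for a unit vector $e$. Put $\cI(s):=\int_s^{s_1}\Gamma$ along it. Then for $-T\le t\le t_1$,
\begin{equation}\label{back}
z\ge c,\qquad |X|+|X'|\le C,\qquad 2(s_1-s)-C\le\cI\le4(s_1-s)+C .
\end{equation}
Moreover, each derivative of positive order of $(X,X',\cI)$, with respect to $s$ and the state at $s_1$, is bounded. The constants, including $c_0$, may depend on $C_0$ but not on $V$ or $t_1$.
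\end{enumerate}
\end{proposition}

\subsection{The averaged profiles}
Fix a smooth, even, positive function $p$ with $p''(0)>0$ and $p(\zeta)=\zeta$ for $\zeta\ge1$. With $\nu:=3b-\frac1m$, set
\[
Y(\zeta):=\frac b\nu\,(4b)^{\frac1m}\,\zeta^3p(\zeta)^{-\frac1{mb}},\qquad R_0:=\frac{Y'}{\zeta^2},\qquad w_0:=\frac{\nu Y}{Y'} .
\]
For large $b$, the function $R_0$ is smooth, even, and positive, with $R_0''(0)<0$ and $|\zeta R_0'|\le R_0$. For $\zeta\ge1$ we have $R_0^m=4b\,\zeta^{-1/b}$ and $w_0=b\zeta$.

We consider flows in which the sphere with mass coordinate $\int_0^r\rho\,r^2dr=l_0^3\tau^\nu Y(\zeta)$ lies at $z=Z(s,\zeta)$. They solve the continuity equation, and in the coordinates $(s,\zeta)$,
\begin{equation}\label{lag}
\cD=\pa_s+w_0\pa_\zeta,\qquad R=\frac{Y'}{Z^2\pa_\zeta Z},\qquad U=\cD Z-bZ .
\end{equation}
Let $\Gamma_0,\Phi_0,\Sigma_0$ correspond to $Z=\zeta$. This flow is at rest for $z\ge1$. We now choose the profiles $\bar\Phi$ and $\bar\Sigma$ that we would like to have in place of $\Phi_0$ and $\Sigma_0$.

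\step{Choice of $\bar\Phi$} Let $z_*>1$ be the point where $R_0^m=2b-4$, that is, $\Gamma_0(z_*)=3$. Along $r_V$ we have $z\sim Vl_0^{-1}\tau^{1-b}$ as $\tau\to0$. Hence $z'=w(z)>0$ for $z$ larger than some $z_1>z_*$. By scaling, $w$ depends on neither $V$ nor $l_0$. Extend $w$ smoothly to $(0,\infty)$ so that $w>0$ on $(z_*,\infty)$ and $w=z-z_*$ near $z_*$. Choose $\bar\Phi$ with
\[
\bar\Phi=ww'-\Gamma_0w\ \text{ on }[z_*/2,\infty),\qquad \bar\Phi-\Phi_0\in C_c^\infty(0,\infty).
\]
For the equation $z''=\Gamma_0z'+\bar\Phi$, the orbit $z'=w(z)$ tends to the equilibrium $z_*$ as $s\to-\infty$. Since $\bar\Phi'(z_*)=-2$, the eigenvalues at this equilibrium are $1$ and $2$.

\step{Choice of $\bar\Sigma$} Write $R_0=R_0(0)(1-c_1\zeta^2+\cdots)$ with $c_1>0$. Then $w_0=\frac\nu3\zeta+\cdots$ and $U=-\frac1{3m}\zeta+\cdots$, and \eqref{eqN} shows that $\Sigma_0$ is smooth and odd, with
\[
\Sigma_0=c_2\zeta^3+O(\zeta^5),\qquad c_2=c_1R_0(0)^{\delta-m}\Big(\frac{4\nu}3(2\alpha+\beta)+\frac{2\delta}{3m}(2\alpha+3\beta)\Big)>0 .
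\]
The function
\[
N_0:=Y^{\sigma/\nu}\int_0^\zeta Y^{-\sigma/\nu}\,\frac{\Sigma_0}{w_0}\,d\zeta=\frac{c_2}{\nu-\sigma}\,\zeta^3+O(\zeta^5)
\]
is $\zeta^3$ times a smooth even function, and it solves $w_0N_0'-\sigma N_0=\Sigma_0$. Since $\sigma>b$, there is a smooth function $\bar N$ such that
\[
\bar N=N_0\ \text{ near }0,\qquad \bar N=\zeta^{\sigma/b}\ \text{ for large }\zeta,\qquad \bar N''>0\ \text{ on }(0,\infty).
\]
We set $\bar\Sigma:=w_0\bar N'-\sigma\bar N$. Then $\bar\Sigma-\Sigma_0\in C_c^\infty(0,\infty)$.

\subsection{Realization by oscillations}
We take
\[
Z(s,\zeta)=\zeta+\e H(\phi,\zeta),\qquad \phi=s/\e^2,
\]
where $H$ is $2\pi$-periodic in $\phi$ and compactly supported in $\zeta>0$.

\begin{lemma}\label{L_osc}
There is a compact interval $I\subset(0,\infty)$ with the following property. For every $\eta>0$, one can choose $H$, supported in $I$, and $\e>0$ such that
\[
\Phi=\bar\Phi+\pa_sP_1+Q_1\ \text{ in the variables }(s,z),\qquad \Sigma=\bar\Sigma+\pa_sP_2+Q_2\ \text{ in the variables }(s,\zeta).
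\]
The functions $P_i$, $Q_i$, $Z-\zeta$, and $R-R_0$ are smooth, periodic in $s$, and supported in $I$. Their spatial derivatives of order at most $4$ are bounded by $\eta$.
\end{lemma}

\begin{proof}
By \eqref{lag}, $\e\Phi$ and $\e\Sigma$ are smooth functions of $\e$, $\phi$, and the spatial variable. Let $\langle\cdot\rangle$ denote the mean in $\phi$. We have
\[
\cD Z=\e^{-1}H_\phi+w_0+O(\e),\qquad R=R_0\big(1-\e H_\zeta-2\e H/\zeta\big)+O(\e^2),\qquad \zeta=z-\e H+O(\e^2).
\]
Using $\langle HH_\phi\rangle=0$ and $\langle HH_{\zeta\phi}\rangle=-\langle H_\zeta H_\phi\rangle$, we find at fixed $z$
\[
\langle\Phi\rangle=\Phi_0+\cQ_1[H]+O(\e),\qquad \cQ_1[H]=-(m-1)R_0^m\langle H_\zeta H_\phi\rangle .
\]

We next average $\Sigma$ at fixed $\zeta$. The singular part of $R^\delta\operatorname{div}U$ is
\[
-\e^{-2}R^{\delta-1}\pa_\phi R=\e^{-1}R_0^\delta\big(H_{\zeta\phi}+2H_\phi/\zeta\big)+O(1),
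\]
and the left side has mean zero for every $\e$. In \eqref{eqN}, its $\zeta$-derivative is multiplied by $2\alpha+\beta$ and by
\[
Z^2R^{-m}Z_\zeta^{-1}=\zeta^2R_0^{-m}\big(1+\e(m-1)H_\zeta+\e(2m+2)H/\zeta\big)+O(\e^2).
\]
The last term of \eqref{eqN} contributes products containing at most two $\zeta$-derivatives of $H$. Thus $\langle\Sigma\rangle=\Sigma_0+\cQ_2[H]+O(\e)$, where, with smooth coefficients $c_{ij}$,
\[
\cQ_2[H]=(m-1)(2\alpha+\beta)\,\zeta^2R_0^{\delta-m}\langle H_\zeta H_{\zeta\zeta\phi}\rangle+\sum_{i+j\le2}c_{ij}(\zeta)\,\langle\pa_\zeta^iH\,\pa_\zeta^jH_\phi\rangle .
\]

Let $H_1=a_0(\zeta)\cos(\phi-\psi(\zeta))$, so that $\cQ_1[H_1]=\frac{m-1}2R_0^ma_0^2\psi'$. Take $a_0\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\bar\Phi-\Phi_0$. Since $m\ne1$, we can choose $\psi$ so that $\cQ_1[H_1]=\bar\Phi-\Phi_0$. Now put
\[
H=H_1+\mu^{-3/2}\big(a_+(\zeta)\cos(2\phi-\mu\zeta)+a_-(\zeta)\cos(3\phi+\mu\zeta)\big).
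\]
Different harmonics are orthogonal, and the phases $\mu\zeta$ disappear in the mean. Hence, in $C^\infty$ as $\mu\to\infty$,
\[
\cQ_1[H]\to\cQ_1[H_1],\qquad \cQ_2[H]\to\cQ_2[H_1]+(m-1)(2\alpha+\beta)\,\zeta^2R_0^{\delta-m}\big(a_+^2-\tfrac32a_-^2\big).
\]
Every $g\in C_c^\infty(0,\infty)$ is a difference of squares in that class, namely $\frac14(\chi+g)^2-\frac14(\chi-g)^2$ with $\chi=1$ on the support of $g$. We can therefore choose $a_\pm$ so that the second limit is $\bar\Sigma-\Sigma_0$.

Let $I$ contain all these supports. Fix $\mu$ large and then $\e$ small. Define $Q_1=\langle\Phi\rangle-\bar\Phi$ and $P_1=\e^2\int_0^\phi(\Phi-\langle\Phi\rangle)\,d\phi$, and define $Q_2,P_2$ in the same way from $\Sigma$. The functions $P_i$ and all their spatial derivatives are $O(\e)$, which gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{P_gas}}

\step{Step A: The core flow} We call the flow given by Lemma \ref{L_osc}, with $\eta$ small, the core flow. Fix $z_2>\max\{z_1,\max I\}$. The core flow satisfies \eqref{static}, so it is smooth up to $t=0$ away from the origin. Since it is periodic in $s$, we have $\rho\asymp d^{-1/m}$, $\rho\in S^{-1/m}$, and $u\in S^{b-1}$. We also have $r\pa_r\rho\ge-\frac32\rho$.

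We solve \eqref{eqN} by $N=\bar N+P_2+N_1$, where
\[
N_1(s,\zeta)=\int_0^\infty e^{\sigma s'}\big(Q_2-w_0\pa_\zeta P_2+\sigma P_2\big)\big(s-s',\zeta_{-s'}\big)\,ds'
\]
and $\zeta_{s'}$ is the flow of $w_0$ starting from $\zeta$. This flow spends a bounded time in $I$, and $w_0=b\zeta$ for $\zeta\ge1$. Thus $N_1$ is periodic in $s$, vanishes to the left of $I$, and satisfies $|(\zeta\pa_\zeta)^jN_1|\le C\eta\,\zeta^{\sigma/b}$ for $j\le2$. Here $C$ does not depend on $\eta$, because no $s$-derivative is taken. For small $\eta$ we obtain
\[
\pa_z^2N\ge\tfrac12\bar N''(z)\ge cz(1+z)^{\sigma/b-3}.
\]
The corresponding density $n^v$ is independent of $t$ for $z\ge z_2$, and
\begin{equation}\label{nv}
n^v\in S^{q_0},\qquad (2+x\cdot\nabla)n^v\ge c\,d^{q_0}.
\end{equation}

Next we consider the characteristics. With $\pi=z'-P_1(s,z)$, $\Lambda=X\times X'$, and $e=X/z$, equation \eqref{chars} reads
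\begin{equation}\label{red}
z'=\pi+P_1,\quad \pi'=(\Gamma-\pa_zP_1)(\pi+P_1)+\bar\Phi+Q_1+\frac{|\Lambda|^2}{z^3},\quad \Lambda'=\Gamma\Lambda,\quad e'=\frac{\Lambda\times e}{z^2}.
\end{equation}
On compact sets, and uniformly in $s$, the vector field for $(z,\pi,\Lambda)$ is $O(\eta)$-close in $C^1$ to the autonomous field with $P_1=Q_1=0$ and $\Gamma=\Gamma_0$. The latter has the equilibrium $(z_*,0,0)$, with a diagonalizable linearization whose eigenvalues are $1,2,3,3,3$. Hence there is a small ellipsoid $\cU$ centered there such that, for small $\eta$:
\begin{itemize}
\item[$\diamond$] $\cU$ and the concentric ellipsoid $\frac12\cU$ are invariant backward in $s$;
\item[$\diamond$] in $\cU$, the linearized backward flow contracts at rate at least $\frac12$, and $2\le\Gamma\le4$.
\end{itemize}
Every $r_V$ crosses $z=z_2$ in the same state $(z_2,w(z_2),0)$. Backward in $s$ it then stays close to the orbit $\pi=w(z)$. So it remains in a compact subset of $\{0<z\le z_2+1\}$, and it enters $\frac12\cU$ within a bounded time. We now fix $\eta$.

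\step{Step B: Gluing} We describe a flow by $y=\int_0^r\rho\,r^2dr$, so that $\rho=r^{-2}\pa_ry$ and $u=-\pa_ty/\pa_ry$. Let $y_0$ correspond to $\rho_0$, and put $r_0=l_0(z_2+1)T^b$. On $[-T,0]$ the core flow is at rest for $r\ge r_0$, and its value of $y$ at $2r_0$ is $O(l_0^3)$. For small $l_0$ we can thus continue it from $\{r\le2r_0\}$ to a flow $y^\flat$ which is independent of time for $r\ge r_0$, equals $y_0$ for $r\ge\frac12$, and has positive density in $B$. Set
\[
y=\chi_1\Big(\frac{t+T}{\eta_1}\Big)\big(y_0-(t+T)r^2\rho_0u_0\big)+\Big(1-\chi_1\Big(\frac{t+T}{\eta_1}\Big)\Big)y^\flat,
\]
where $0\le\chi_1\le1$, $\chi_1=1$ near $0$, and $\chi_1=0$ on $[1,\infty)$. For small $\eta_1$ the density is positive, the data are attained, and $u=0$ on $\pa B$. On $[-T,-T+\eta_1]$ we have $\kappa\le C$ and $|E|\le C/\eta_1$, with $C$ independent of $\eta_1$.

For Theorem \ref{T1}, we further modify the flow in a thin layer along $\pa B$ by Lemma \ref{L_edge}, and extend $\kappa,E$ by zero. For Theorem \ref{T2}, we first extend the data smoothly to $\{r\le2\}$ with positive density, carry out the construction there, and multiply $\kappa,E$ by a nonnegative radial cutoff equal to $1$ on $\overline B$. In both cases we extend in time as in Appendix \ref{app_calc}. This proves (i).

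\step{Step C: Proof of (iii)} We first choose $\eta_1$ and the layer so that no $r_V$ returns to the center backward in time. For $t\ge-T+\eta_1$ and as long as $r_V\le2r_0$, Step A gives $z\ge c$ and $\dot r_V\le C$, uniformly in $V$. If $r_V$ reaches $2r_0$, then it has stayed in the region \eqref{static}, so its speed there exceeds a constant $c_3>0$. From then on the drag can only increase the speed, backward in time. We take the layer so thin that $T|E|\le c_3/2$ in it. In all cases, $r_V\ge c$ and $\dot r_V\le C$ at $t=-T+\eta_1$. By \eqref{char} and Step B, we have $\dot r_V\le C'$ on $[-T,-T+\eta_1]$, with $C'$ independent of $\eta_1$ and $V$. Thus $r_V\ge c/2$ there once $\eta_1$ is small.

Now let $V,t_1$ be as in (iii). For $s\le s_1$, the orbit $r_V$ stays in a fixed compact set where $z>0$. Outside two $s$-intervals of bounded length, one at each end, it solves \eqref{red} in $\frac12\cU$. For small $V$ this follows from Step A; for the other $V$ the whole $s$-interval has bounded length. By continuous dependence and the contraction in $\cU$, nearby orbits have the same properties with $\cU$ in place of $\frac12\cU$. This gives \eqref{back}.

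In $\cU$, induction in the variational equations shows that each derivative of positive order of $(z,\pi,\Lambda)$ with respect to the state at $s_1$ is $O(e^{-(s_1-s)/2})$. The same bound holds for $\Lambda$ itself. Integrating in $s$, we find that the derivatives of $e$ and $\cI$ are bounded. Derivatives in $s$ are bounded by the equation.

\step{Step D: Proof of (ii)} Let $\chi_2$ be a radial cutoff which equals $1$ near $(0,0)$ and is supported where our flow is the core flow. The pressure and the inertia contribute terms in $S^{1-2b-\gamma/m}$ and $S^{-1-1/m}$ to the right side of \eqref{target}. Since $m>\gamma-\delta$, both belong to $S^{q-1}$ for some $q\in(q_0,q_0+1)$. Hence $\chi_2n^v+n^r$ solves \eqref{target} if
\[
\pa_tn^r+\nabla\cdot(n^ru)=g,\qquad n^r(-T)=0,
\]
with a certain radial $g\in S^{q-1}$.

We claim that $n^r\in S^q$. In the core flow we have $|\nabla u|\le1/\tau$ for small $z$, and $u=0$ for $z\ge z_2$. A gas particle crosses the region between these two in a bounded $s$-time. Thus, along a gas trajectory and for $t'<t$,
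\[
d(t')\ge c\big(d(t)+|t'|\big),\qquad \int_{t'}^t|\nabla u|\le C+\log\frac{d(t')}{d(t)} .
\]
Differentiating the equation and using induction on $j$, we get
\[
|\nabla^jn^r(t)|\le C\int_{-T}^t\Big(\frac{d(t')}{d(t)}\Big)^{j+3}d(t')^{q-1-bj}\,dt'\le C\,d(t)^{q-bj},
\]
because $q+3<0$. The time derivatives follow from the equation, and the claim is proved. By \eqref{nv}, the function $\chi_2n^v+n^r$ satisfies \eqref{convex} near $(0,0)$.

To obtain \eqref{convex} elsewhere, we add a solution of the homogeneous equation. Let $\tilde\rho$ solve the continuity equation with a smooth radial datum which is positive on $\overline B$ and equals $\rho_0$ for $r\le\frac12$. Then $\tilde\rho=\rho$ for small $r$. With $\tilde y=\int_0^r\tilde\rho\,r^2dr$, the function $n^0=\tilde\rho\exp(C_1\tilde y^{2/3})\in S^{-1/m}$ also solves the continuity equation, and
\[
(2+x\cdot\nabla)n^0=n^0\Big(2+\frac{r\pa_r\tilde\rho}{\tilde\rho}+\frac23C_1r^3\tilde\rho\,\tilde y^{-1/3}\Big)\ge c\quad\text{on }Q
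\]
if $C_1$ is large. Here we used $r\pa_r\rho\ge-\frac32\rho$ for small $r$. Hence $n_*=\chi_2n^v+n^r+C_2n^0$ satisfies \eqref{convex} on $Q$ for large $C_2$.

Finally, we extend $n^v$ evenly in $t$, and we extend $n^r+C_2n^0$ within $S^q$ by Appendix \ref{app_calc}. Then \eqref{convex} holds in a full neighborhood of $(0,0)$ by \eqref{nv}, and hence on some $Q'$ by continuity. \qed

\section{Estimates on beams of particles}\label{sec_beam}

\subsection{Beams \& rescaling}
A \emph{label} is a point $(t_0,x_0,\theta,V)$ with $(t_0,x_0)\in Q'$, $\theta\in\mathbb S^2$, $x_0\perp\theta$, and $V>0$. It determines the characteristic with $x(t_0)=x_0$ and $\dot x(t_0)=V\theta$. We write
\[
d_0:=d(t_0,x_0),\qquad v:=V/d_0^{\,b-1}.
\]
Fix a radial cutoff $0\le\chi\le1$ which equals $1$ near $\overline Q$ and vanishes near the outer boundary of $Q'$. For a weight $G=G(t_0,|x_0|,V)$, let $f[G](t)$ be the image of the measure
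\[
\chi(t_0,x_0)\,G\ dt_0\,dx_0\,d\theta\,dV
\]
under the map which sends a label to $(x(t),\dot x(t))$. Here $dx_0$ is the area on $\theta^\perp$, and $d\theta$ has total mass one. Then $f[G]$ is a radial measure solution of the kinetic equation, and it is nonnegative if $G$ is. We denote its spatial density by $n[G]$. We compare this with the density of infinitely fast straight beams,
\[
n^\infty[G](t,x):=\int_0^\infty\!\!\int_{\mathbb S^2}(\chi G)\big(t,x-(x\cdot\theta)\theta,V\big)\,d\theta\,\frac{dV}V .
\]

Fix nonnegative functions $\varphi\in C_c^\infty(1,2)$ and $\tilde\varphi\in C_c^\infty(\frac12,4)$, with $\int\varphi(v)\,dv/v=1$ and $\tilde\varphi=1$ on $[1,2]$. For a radial function $a$ on $Q'$ and $K>0$, define
\[
G_K[a]:=(2+x_0\cdot\nabla_{x_0})\big(a(t_0,x_0)\,\varphi(v/K)\big),\qquad G^+_K:=d_0^{\,q_0}\,\tilde\varphi(v/K).
\]
The derivative is taken at fixed $V$, so $G_K[a]$ is a divergence in the plane $\theta^\perp$. The aim of this section is the following proposition.

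\begin{proposition}\label{P_beam}
Let $k\ge1$ and $\ell\ge10$, and let $b$ be large in terms of $k$ and $\ell$. There is $K_0$ such that the following hold for all $K\ge K_0$, with constants independent of $K$ and $a$.
\begin{enumerate}
\item[(i)] On $Q$ and for $0\le i\le k$,
\[
\big\|n[G_K[a]]-n^\infty[G_K[a]]\big\|_i\le CK^{-1/6}\,\|a\|_1^{1/2}\,\|a\|_{2i+10}^{1/2}.
\]
\item[(ii)] On $Q$, $\|n[G^+_{K_0}]\|_k<\infty$.
\item[(iii)] For each $d_*>0$, on the set $\{-T\le t\le0,\ d\ge d_*\}$ and for $j\le\ell$,
\[
(1+|x|+|\xi|)^\ell\,\big|\nabla^j_{t,x,\xi}f[G_K[a]]\big|\le C(d_*)\,K^{C_*\ell}\,\|a\|_{\ell+8}.
\]
The same quantities are bounded for $f[G^+_{K_0}]$.
\end{enumerate}
All the derivatives that appear are continuous.
\end{proposition}

A \emph{block of type} $(h,K)$ is a weight supported in $\{\frac12\le d_0/h\le2,\ \frac12\le v/K\le4\}$. On it we have $V\asymp W:=Kh^{b-1}$. We call $(t_0/h,\,x_0/h^b,\,\theta,\,V/W)$ the \emph{normalized labels}, and denote by $[G]_j$ the $C^j$ norm of $h^{-q_0}G$ in these variables. Since $q_0+1+2b>0$, for bounded $h$ we have
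\begin{equation}\label{mass}
\int|G|\,dt_0\,dx_0\,d\theta\,\frac{dV}V\le C[G]_0,
\end{equation}
and similarly for derivatives in the normalized labels.

To estimate a density at a point where $d=L$, we measure $(t,x,\xi)$ in the units $(L,L^b,L^{b-1})$, and $G$ and $n[G]$ in the unit $L^{q_0}$. The rescaled fields satisfy the same bounds in $S^{-1}$ and $S^{b-2}$. A block of type $(h,K)$ becomes a block of type $(h/L,K)$ with the same norms $[G]_j$. We only use $L\le L_0$, where $L_0$ is so large that $d\le L_0$ on $Q'$ and on the supports of $\kappa$ and $E$. The three lemmas below are stated in rescaled variables, with constants independent of $L$.

\subsection{Estimates on fast characteristics}

\begin{lemma}\label{L_fast}
There is $W_0$ with the following property. Consider labels of type $(h,K)$ with $h\le16$ and $W\ge W_0$, and write
\[
\sx(\vs):=x(t_0+\vs/V)=x_0+\vs\theta+\se(\vs).
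\]
Let $\pa$ be any product of derivatives in the normalized labels, possibly empty. Then for $|\vs|\le2^{b+2}$,
\begin{equation}\label{fast}
|\pa\,\se'|\le\frac{C_\pa}W,\qquad |\pa_{t_0}\se'|\le\frac CW,\qquad |\nabla_{x_0}\se'|\le\frac C{Wh}.
\end{equation}
Moreover, $d\ge h/8$ along the whole characteristic, and $d>2$ for $|\vs|\ge2^{b+2}$.
\end{lemma}

\begin{proof}
We have $\se(0)=\se'(0)=0$ and
\[
\se''=V^{-2}E(t,\sx)-V^{-1}\kappa(t,\sx)\,\sx',\qquad t=t_0+\vs/V .
\]
Put $\varrho=(h^b+|\vs|)^{1/b}$. As long as $|\se'|\le\frac12$, we have $|\sx|\ge\frac13(|x_0|+|\vs|)$. If $|x_0|+|\vs|\le(h/4)^b$, then $|t_0|\ge h/4$, and so $|t|\ge h/8$ for large $W_0$. In either case $d\ge h/8$ and $d\ge c\varrho$. Hence $|\se''|\le CW^{-1}\varrho^{-1}$. Since $\varrho^{-1}\le|\vs|^{-1/b}$ is integrable, this closes the assumption and gives $|\se'|\le C/W$.

For nonempty $\pa$ we have $\pa t=O(\varrho)$ and $\pa(x_0+\vs\theta)=O(\varrho^b)$. A time derivative of the fields costs $\varrho^{-1}$, and a space derivative costs $\varrho^{-b}$. By induction on the order of $\pa$,
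\[
|\pa\se''|\le\frac C{W\varrho}\Big(1+|\pa\se'|+\frac{|\pa\se|}{|\vs|}\Big),
\]
and Gr\"onwall's lemma gives the first bound. For $\pa_{t_0}$ and $\nabla_{x_0}$, the term $1$ is replaced by $\varrho^{-1}$ and $\varrho^{-b}$, respectively. The other two bounds then follow from $\int\varrho^{-2}d\vs\le C$ and $\int\varrho^{-1-b}d\vs\le C/h$.

At $|\vs|=2^{b+2}$ we have $|\theta\cdot x|\ge2^{b+1}$ and $\theta\cdot\dot x\ge V/2$. While $|x|\ge1$ and $|t|\le40$, the fields satisfy $|\kappa|\le C$ and $|E|\le C|x|^{1-2/b}$. Thus $|x|+|\dot x|\le CW$, and \eqref{char} gives $\theta\cdot\dot x\ge cW-CW^{1-2/b}>0$. So $|\theta\cdot x|$ keeps growing as $|\vs|$ increases, until $|t|>40$. This shows that $d>2$.
\end{proof}

\subsection{Estimates on the density of a block}
Let $\cO$ be a cube of a fixed small size contained in $\{\frac12\le d\le2,\ -T/L\le t\le0\}$. We use the weak norm
\[
\|g\|_*:=\sup\Big\{\int g\psi\,dt\,dx:\ \psi\in C_c^\infty(\cO),\ \|\psi\|_{C^1}\le1\Big\}.
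\]

\begin{lemma}\label{L_block}
There is $K_0$ such that every block $G$ of type $(h,K)$, with $h\le16$ and $K\ge K_0$, satisfies
\begin{gather}
\|n[G]\|_{W^{j,1}(\cO)}\le C\min\{1,W\}\,h^{-C_*j}[G]_j,\qquad \|n^\infty[G]\|_{W^{j,1}(\cO)}\le Ch^{-C_*j}[G]_j,\label{strong}\\
\|n[G]-n^\infty[G]\|_*\le CW^{-1}[G]_0.\label{weak1}
\end{gather}
If $G=(2+x_0\cdot\nabla_{x_0})\tilde G$ for a block $\tilde G$ of the same type, then also
\begin{equation}\label{weak2}
\|n[G]\|_*+\|n^\infty[G]\|_*\le Ch^{b-1}[\tilde G]_0 .
\end{equation}
\end{lemma}

\begin{proof}
\step{Case A: $W\ge W_0$} By Lemma \ref{L_fast}, on $\cO$ the measure $n[G]\,dt\,dx$ is the image of $\chi G\,dt_0\,dx_0\,d\theta\,\frac{dV}V\,d\vs$, $|\vs|<2^{b+2}$, under
\[
\Pi=\big(t_0+\vs/V,\ \sx(\vs)\big).
\]
On $\Pi^{-1}(\cO)$, all derivatives of $\Pi$ in the normalized labels and in $\vs$ are bounded. We show that its differential has a right inverse of norm at most $C/h$, enlarging $W_0$ if necessary.

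If $h\ge\frac1{32}$, the differential in $(t_0,x_0,\vs)$ is within $C/W$ of an isometry, by \eqref{fast}. If $h<\frac1{32}$, then $|t|\le\frac14$, so that $r\ge4^{-b}$ on $\Pi^{-1}(\cO)$, while $|x_0|\le16^{-b}$. Hence $|\pa_\vs r|\ge\frac12$ and $|\pa_{t_0}r|\le C/W$, and the differential of $(t_0,\vs)\mapsto(t,r)$ is uniformly invertible. The two angular directions are obtained by rotating the label. Lemma \ref{L_push} and \eqref{mass} now give \eqref{strong}. The same argument applies to $n^\infty[G]$, for any $W$, with $\Pi$ replaced by $(t_0,x_0+\vs\theta)$.

For a test function $\psi$, we have
\[
\int n[G]\,\psi\,dt\,dx=\int\chi G\,\Psi\,dt_0\,dx_0\,d\theta\,\frac{dV}V,\qquad \Psi:=\int\psi\circ\Pi\,d\vs=V\int\psi(t,x(t))\,dt.
\]
Replacing $\Pi$ by $(t_0,x_0+\vs\theta)$ changes $\Psi$ by $O(1/W)$, which proves \eqref{weak1}. By \eqref{fast}, we have $|x_0\cdot\nabla_{x_0}\Psi|\le Ch^{b-1}$ for both maps. An integration by parts in $\theta^\perp$ gives \eqref{weak2}; note that $\nabla\chi=0$ on the block unless $h\ge c$.

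\step{Case B: $W<W_0$} Only $n[G]$ remains to be estimated, and \eqref{weak1} will follow from \eqref{strong}. Fix a constant $W_1\gg W_0$ and set
\[
\hat h:=(W/W_1)^{\frac1{b-1}},\qquad h':=h/\hat h=(W_1/K)^{\frac1{b-1}},\qquad t_1:=-\hat h/W_1 .
\]
After a further rescaling by $\hat h$, the block has type $(h',K)$ and speed $W_1$, so Lemma \ref{L_fast} applies. For large $K_0$ the number $h'$ is small, and $t_1$ corresponds to a value $\vs\in[-2^{b+2},-2^{-b-1}]$. For $t_1\le t\le0$ we thus have $d\le4\hat h<\frac12$. Only times $t<t_1$ can contribute on $\cO$.

We need four facts about the state $(X,X')$ at time $t_1$. Let $\pa_1=\hat h\,\pa_{t_0}$ and $\pa_2=V\pa_V$.
\begin{enumerate}
\item[(a)] Its derivatives in the normalized labels are bounded, and so is its $\pa_1$-derivative.
\item[(b)] Its derivative along $x_0\cdot\nabla_{x_0}$ is $O(h'^{\,b-1})=O(1/K)$.
\item[(c)] It is within $Ch'$ of the state of $-r_V\theta$.
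\item[(d)] The minor $J:=\pa_1z\,\pa_2z'-\pa_2z\,\pa_1z'$ satisfies $|J(s_1)|\ge c$.
\end{enumerate}
Facts (a) and (b) follow from \eqref{fast}. We check the other two at the scale $\hat h$. For (c), move the label to $(\lambda t_0,\lambda^bx_0,\theta,V)$ and let $\lambda$ decrease from $1$ to $0$. By \eqref{fast}, the $\lambda$-derivative of $(\sx,\sx')$ is $O(h')$. The limit is a $C^1$ curve which solves \eqref{char} for $t\ne0$ and passes through $(0,0)$ with velocity $V\theta$. For small $\tau$ it lies in the region \eqref{static}, so it equals $-r_V\theta$. For (d), \eqref{fast} shows that the map $(W_1t_0,V/W_1)\mapsto(r,\dot r/W_1)(t_1)$ is $O(W_1^{-1}+h')$-close in $C^1$ to the map with values $(V(t_0-t_1),-V/W_1)$. The latter has Jacobian of size $V/W_1\asymp1$, so it suffices to take $W_1$ and then $K_0$ large.

By (c), Proposition \ref{P_gas} (iii) applies once $K_0$ is large; the unscaled speed is bounded because $L\le L_0$. On $\cO$ we then have $\tau\asymp r\asymp1$ and $s_1-s=\log(1/\hat h)+O(1)$. By (a), all derivatives of $\Pi=(t,x(t))$ in $t$ and in the normalized labels are bounded. By (b), $|x_0\cdot\nabla_{x_0}\Psi|\le CW/K=Ch^{b-1}$, which proves \eqref{weak2}.

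It remains to bound a right inverse of the differential of $\Pi$. From $z''=\Gamma z'+\Phi+|\Lambda|^2/z^3$ we get
\[
(e^{\cI}J)'=e^{\cI}z^{-3}\big(\pa_1z\,\pa_2|\Lambda|^2-\pa_2z\,\pa_1|\Lambda|^2\big).
\]
Since $|\Lambda|^2=|\Lambda(s_1)|^2e^{-2\cI}$ and $|\Lambda(s_1)|\le Ch'$, the right side is $O(h'e^{-\cI})$. Its integral is $O(h')$ by \eqref{back}. For large $K_0$, fact (d) therefore gives $|J|\ge ce^{-\cI}\ge c\hat h^4$. Consequently $|\pa_1z|+|\pa_2z|\ge c\hat h^4$, and some derivative of $r$ in the normalized labels is at least $ch^4$ in size. Together with $\pa_t$ and the rotations, this gives a right inverse of norm at most $Ch^{-4}$. Now $n[G]\,dt\,dx$ is the image of $\chi G\,dt_0\,dx_0\,d\theta\,dV\,dt$, and $V\asymp W$. Lemma \ref{L_push} and \eqref{mass} give \eqref{strong}.
\end{proof}

\subsection{Estimates on the particle distribution}

\begin{lemma}\label{L_reg}
Let $L=L_0$, and let $G$ be a block of type $(h,K)$ with $K\ge K_0$. On $\{-T/L\le t\le0,\ d\ge d_*\}$, the distribution $f[G]$ is supported in $|x|+|\xi|\le CK$, and for $j\ge1$
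\[
\|f[G]\|_{W^{j,1}}\le C(d_*)\,h^{b-1}(K/h)^{C_*j}\,[G]_j .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{L_push} to the map from $t$ and the normalized labels to $(t,x(t),\dot x(t))$. The measure to be transported has mass at most $CW[G]_0$.

If $W\ge W_0$, we use Lemma \ref{L_fast} and the fact that the motion is free for $|\vs|\ge2^{b+2}$. They give the bound on the support, and show that the derivatives of order $i\ge1$ are $O(K^{3i})$. If $W<W_0$, all these quantities are bounded. For $t\le t_1$ this follows from Case B above. The part $t\ge t_1$ meets $\{d\ge d_*\}$ only if $\hat h\ge cd_*$, and there Lemma \ref{L_fast} applies at the scale $\hat h$.

The labels parametrize the hypersurface $x\cdot\xi=0$, and on it $\frac d{dt}(x\cdot\xi)=V^2+x_0\cdot E\asymp V^2$. By Liouville's formula, the Jacobian in the normalized labels is comparable to
\[
h^{2b+1}\,W^4\exp\Big(3\int_t^{t_0}\kappa(t',x(t'))\,dt'\Big).
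\]
Define $\hat h$ as in Case B for every $W$. The integral is bounded on the parts covered by Lemma \ref{L_fast}. On the remaining part it equals $(2b-1)(s_1-s)-\cI$. By \eqref{back}, its exponential is at least $c\hat h^{5-2b}$ on $\{d\ge d_*\}$ in all cases. Since $W\asymp\hat h^{b-1}$, the Jacobian is at least
\[
c\,h^{2b+1}\hat h^{11-2b}=c\,h^{12}(h/\hat h)^{2b-11}\ge c\,h^{12}K^{-2}.
\]
The exponents in this last bound do not depend on $b$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_beam}]
Decompose $a$ by a dyadic partition of unity in $d$. This writes $G_K[a]$ as a sum of blocks $G=(2+x_0\cdot\nabla_{x_0})\tilde G$, with $[G]_j\le C\|a\|_{j+1}$ and $[\tilde G]_0\le C\|a\|_0$. Rescale around a point of $Q$, and choose $\cO$ containing it. By Lemma \ref{L_fast}, applied at the scale of each block, only blocks with $h\le16$ contribute. From \eqref{weak1} and \eqref{weak2},
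\[
\|n[G]-n^\infty[G]\|_*\le CW^{-1/3}h^{2(b-1)/3}\|a\|_1=CK^{-1/3}h^{(b-1)/3}\|a\|_1 .
\]
Interpolating with \eqref{strong} by means of \eqref{interp}, we obtain
\[
\|n[G]-n^\infty[G]\|_{C^i(\cO)}\le CK^{-1/6}\,h^{\frac{b-1}6-C_*(i+1)}\,\|a\|_1^{1/2}\|a\|_{2i+10}^{1/2}.
\]
For large $b$ this can be summed over dyadic $h$, which proves (i).

The weight $G^+_{K_0}$ is a sum of blocks with $[G]_j\le C$. By \eqref{strong} and the Sobolev embedding, their densities are $O(K_0h^{b-1-C_*k})$ in $C^k(\cO)$, and (ii) follows. For (iii), we use Lemma \ref{L_reg} with $j=\ell+7$ and the embedding $W^{\ell+7,1}\subset C^\ell$ on cubes of $\R^7$. We then sum over $h$, which is possible when $b>C_*\ell$.
\end{proof}

\section{Finite-time singularity formation}\label{sec_blow}

Given $\ell$, we set $M:=(C_*+1)\ell$, where $C_*$ is an integer for which Proposition \ref{P_beam} (iii) holds, and $k:=36M+2$. We then fix $b\ge2k+10$ so large that Propositions \ref{P_gas} and \ref{P_beam} apply. This fixes the gas flow and $K_0$. One large parameter $\bar K$ remains, and the constants below do not depend on it.

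\subsection{Inversion at infinite speed}
For a radial function $n$ on $Q'$, define
\[
\cA n(t,x):=\frac2\pi\int_0^1n(t,\lambda x)\,\frac{\lambda^2\,d\lambda}{\sqrt{1-\lambda^2}} .
\]

\begin{lemma}\label{L_abel}
We have $\|\cA n\|_i\le C\|n\|_i$ for $i\le b$, and $n^\infty[G_K[\cA n]]=n$ on $Q\cap\{t<0\}$. The function $a_*:=\cA n_*$ satisfies
\[
0\le a_*\le Cd^{q_0},\qquad (2+x\cdot\nabla)a_*\ge c\,d^{q_0}\quad\text{on }Q'.
\]
\end{lemma}

\begin{proof}
Since $d(t,\lambda x)\ge\lambda^{1/b}d(t,x)$, the first bound reduces to the integrability of $\lambda^{2+(q_0-i)/b}=\lambda^{-1+(\sigma-i)/b}$ at zero. This holds because $i<\sigma$. Integrating in $V$ and $\theta$, we find on $Q\cap\{t<0\}$
\[
n^\infty[G_K[a]](t,x)=\int_0^1\big((2+x\cdot\nabla)a\big)(t,\lambda x)\,\frac{\lambda\,d\lambda}{\sqrt{1-\lambda^2}} .
\]
For $n=r^{2j}$, the claimed identity is Wallis' relation $(2j+2)I_{2j+2}I_{2j+1}=\frac\pi2$, where $I_j=\int_0^{\pi/2}\sin^j$. The general case follows by polynomial approximation at fixed $t$. Finally, \eqref{convex} implies $n_*>0$, and the lower bound follows from \eqref{convex} and $d(t,\lambda x)^{q_0}\ge d(t,x)^{q_0}$.
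\end{proof}

\subsection{Construction of an approximate solution}

\begin{lemma}\label{L_bg}
For large $\bar K$, there is a weight $G^0\ge0$ such that $f[G^0]$ has the regularity in Definition \ref{def} (ii),
\begin{equation}\label{margin}
G^0\ge c\,d_0^{\,q_0}\,(v/\bar K)^{-M}\quad\text{for }v\ge\bar K,
\end{equation}
and $e_0:=n_*-n[G^0]$ satisfies $\|e_0\|_k\to0$ on $Q$ as $\bar K\to\infty$.
\end{lemma}

\begin{proof}
For a small $\vartheta>0$, let
\[
\omega(K)=c_\omega\,(K/\bar K)^\vartheta\,(1+K/\bar K)^{-M-\vartheta},\qquad \int_0^\infty\omega(K)\,\frac{dK}K=1,
\]
and put
\[
G^1:=\int_{K_0}^\infty\omega(K)\,G_K[a_*]\,\frac{dK}K,\qquad \tilde\omega(v):=\int_{K_0}^\infty\omega(K)\,\varphi(v/K)\,\frac{dK}K .
\]
A direct computation gives
\[
G^1=\tilde\omega(v)\,(2+x_0\cdot\nabla)a_*-\frac{b-1}b\,\frac{|x_0|^2}{d_0^{\,2b}}\,v\tilde\omega'(v)\,a_* .
\]
For $v\ge2K_0$ the lower limit $K_0$ plays no role, and $K\omega'\le\vartheta\omega$ implies $v\tilde\omega'\le\vartheta\tilde\omega$. By Lemma \ref{L_abel}, we can fix $\vartheta$ so that $G^1\ge c\,d_0^{\,q_0}\tilde\omega(v)$ there. For $K_0\le v\le2K_0$ we have $|G^1|\le C_3\bar K^{-\vartheta}d_0^{\,q_0}$, and $G^1=0$ for $v\le K_0$. Hence
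\[
G^0:=G^1+C_3\bar K^{-\vartheta}G^+_{K_0}
\]
is nonnegative and satisfies \eqref{margin}. Its regularity follows from Proposition \ref{P_beam} (iii), since $M>C_*\ell$. By Proposition \ref{P_beam} (i), (ii) and Lemma \ref{L_abel},
\[
\|e_0\|_k\le C\int_0^{K_0}\omega\,\frac{dK}K+C\int_{K_0}^\infty K^{-1/6}\,\omega\,\frac{dK}K+C\bar K^{-\vartheta},
\]
and the right side tends to zero.
\end{proof}

\subsection{Correction of the error}
Proposition \ref{P_beam} (i) loses derivatives, so we smooth the error and increase the speed at each step. Let $\sE$ and $\sS_\lambda$ be the extension and smoothing operators of Appendix \ref{app_calc}. With $\lambda\ge2$ to be chosen, define for $j\ge0$
\[
\lambda_j=\lambda^j,\qquad \bar K_j=\bar K\lambda_j^{36},\qquad a_j=\cA\,\sS_{\lambda_j}\sE e_j,\qquad e_{j+1}=e_j-n\big[G_{\bar K_j}[a_j]\big].
\]

\begin{lemma}\label{L_iter}
There is $\lambda$ such that, for all large $\bar K$, all $j\ge0$, and $i\le b$,
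\[
\|e_j\|_0\le C\lambda_j^{1-k}\|e_0\|_k,\qquad \|a_j\|_i\le C\lambda_j^{i+1-k}\|e_0\|_k .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L_abel} and \eqref{smooth}, we have $\|a_j\|_i\le C\lambda_j^i\|e_j\|_0$ and
\[
e_{j+1}=(1-\sS_{\lambda_j})\sE e_j-\Big(n\big[G_{\bar K_j}[a_j]\big]-n^\infty\big[G_{\bar K_j}[a_j]\big]\Big).
\]
By Proposition \ref{P_beam} (i), the norm $\|\cdot\|_i$ of the last bracket is at most $C\bar K_j^{-1/6}\lambda_j^{i+6}\|e_j\|_0$ for $i\le k$. Therefore
\begin{align*}
\|e_{j+1}\|_0&\le C_4\lambda_j^{-k}\|e_j\|_k+C_4\bar K^{-1/6}\|e_j\|_0,\\
\|e_{j+1}\|_k&\le C_4\|e_j\|_k+C_4\bar K^{-1/6}\lambda_j^k\|e_j\|_0,
\end{align*}
where $C_4\ge1$ does not depend on $\lambda$, $\bar K$, or $j$. Choose $\lambda=2C_4$ and $\bar K\ge\lambda^{6k}$. Then $\mathcal H_j:=\|e_j\|_k+\lambda^{(j-1)k}\|e_j\|_0$ satisfies $\mathcal H_{j+1}\le\lambda\mathcal H_j$. Thus $\mathcal H_j\le2\lambda_j\|e_0\|_k$, and both bounds follow.
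\end{proof}

\subsection{Proofs of Theorems \ref{T1} \& \ref{T2}}
We define
\[
G:=G^0+\sum_{j\ge0}G_{\bar K_j}[a_j],\qquad f:=f[G].
\]

\step{Nonnegativity} The $j$-th correction is supported in $\{\bar K_j\le v\le2\bar K_j\}$, and these sets are disjoint. Since $k-2=36M$, Lemma \ref{L_iter} and \eqref{margin} give on the $j$-th set
\[
\big|G_{\bar K_j}[a_j]\big|\le C\|e_0\|_k\,\lambda_j^{-36M}d_0^{\,q_0}\le C\|e_0\|_k\,G^0 .
\]
By Lemma \ref{L_bg}, we can fix $\bar K$ so that $C\|e_0\|_k\le1$. Then $G\ge0$, and hence $f\ge0$.

\step{Regularity} By Lemma \ref{L_iter} and the choice of $M$ and $k$,
\[
\sum_j\bar K_j^{C_*\ell}\|a_j\|_{\ell+8}\le C\bar K^{C_*\ell}\sum_j\lambda_j^{7-35\ell}<\infty .
\]
By Proposition \ref{P_beam} (iii), the series for $f$ converges in the norms of Definition \ref{def} (ii). So $f$ has the required regularity and solves the kinetic equation pointwise.

\step{The momentum equation} The densities of the partial sums are $n_*-e_j$, and $\|e_j\|_0\to0$. Thus $\int f\,d\xi=n_*$ on $Q$. As shown after \eqref{target}, this gives the momentum equation in $B$. In the case of Theorem \ref{T1}, we extend $\rho$ and $u$ by zero. They remain smooth, the gas equations hold trivially outside $B$, and the fields used to transport $f$ are the true ones on all of $\R^3$. In the case of Theorem \ref{T2}, we restrict $f$ to $\overline B$; the density is bounded below because it is positive on $Q$ and tends to infinity at $(0,0)$.

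\step{Blow-up} By Proposition \ref{P_gas} (i), $u$ is bounded and $\rho(t,0)=c|t|^{-1/m}$ near $t=0$. By \eqref{convex}, $\int f(t,0,\xi)\,d\xi=n_*(t,0)\ge c|t|^{q_0}\to\infty$. Shifting time back by $T$, and taking for $f_0$ the initial value of $f$, completes the proofs. \qed

\appendix

\section{The flow near the vacuum boundary}

In the case of Theorem \ref{T1}, the flow of Step B in the proof of Proposition \ref{P_gas} is $(\rho_0,0)$ near $\pa B$, and $\cF/\kappa$ may be unbounded there. The following lemma repairs this.

\begin{lemma}\label{L_edge}
Let $\delta>1$, and let $\rho_0=e^{-1/(1-r)}$ near $r=1$. The flow $(\rho_0,0)$ can be modified on $[-T,0]$, in an arbitrarily thin layer along $\pa B$, so that the continuity equation and the initial data are preserved, $|u|$ is arbitrarily small, and $u$, $\cF/\rho^m$, and all positive powers of $\rho$ vanish to infinite order on $\pa B$.
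\end{lemma}

\begin{proof}
For $q>0$, let $\mathcal J_q$ be the class of smooth functions on $[-T,0]\times[r_1,1)$, for some $r_1<1$, each of whose derivatives is $O(\rho_0^q(1-r)^{-j})$ for some $j$. Let $\mathsf r(t,r)$ be the position of the sphere which starts at $r$. Its density is $\rho_0r^2/(\mathsf r^2\pa_r\mathsf r)$, and
\[
\cF/\rho=\pa_t^2\mathsf r-\mathcal G[\mathsf r].
\]
Here $\mathcal G[\mathsf r]$ is a finite sum of products of an element of $\mathcal J_{q_1}$, $q_1:=\min\{\gamma,\delta\}-1>0$, with a smooth function of $r$, $\mathsf r$, and the derivatives of $\mathsf r$.

Set $\mathsf r_0=r$, and define $\mathsf r_{i+1}$ by $\pa_t^2\mathsf r_{i+1}=\mathcal G[\mathsf r_i]$, with $\mathsf r_{i+1}=r$ and $\pa_t\mathsf r_{i+1}=0$ at $t=-T$. By induction, moving $r_1$ toward $1$ at each step, we get $\mathsf r_{i+1}-\mathsf r_i\in\mathcal J_{(i+1)q_1}$. For $\mathsf r_i$ we thus have $\cF/\rho=\pa_t^2(\mathsf r_i-\mathsf r_{i+1})\in\mathcal J_{(i+1)q_1}$. Choose $i$ with $(i+1)q_1>m-1$, so that $\cF/\rho^m$ is flat at $r=1$. Finally, multiply $\mathsf r_i-r$ by a cutoff in $r$ which equals $1$ near $r=1$ and is supported in a thin layer. By flatness, the product tends to zero in $C^\infty$ with the width of the layer.
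\end{proof}

\section{Extension, smoothing, \& images of measures}\label{app_calc}

\step{Extension} Seeley's reflection \cite{Se} extends a function across $t=0$ by the formula $\sum_ic_i\,\chi_1(2^it/T)\,g(-2^it,x)$, where $\sum_i|c_i|2^{ij}<\infty$ for all $j$. Since $d(t,x)\le d(2^it,x)\le2^id(t,x)$, it is bounded for every norm $\|\cdot\|_{k,q}$. Together with the reflections across $t=-T$ and $r=1$, it gives an extension operator $\sE$ which preserves radial symmetry and produces functions with bounded support.

\step{Smoothing} Decompose $g$ dyadically in $d$ and rescale each piece to $d\asymp1$. Convolve it with a kernel of width $c/\lambda$ which is radial in $x$, has integral one, and has vanishing moments of orders $1,\dots,k$. Scaling back and summing defines $\sS_\lambda g$ for $\lambda\ge1$, and
\begin{equation}\label{smooth}
\|\sS_\lambda g\|_i\le C\lambda^i\|g\|_0,\qquad \|\sS_\lambda g\|_k\le C\|g\|_k,\qquad \|g-\sS_\lambda g\|_0\le C\lambda^{-k}\|g\|_k .
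\end{equation}

\step{Interpolation} On the cube $\cO\subset\R^4$, convolution with one-sided kernels of width $\e$ and many vanishing moments gives
\[
\|g\|_{C^i}\le C\e^{-i-5}\|g\|_*+C\e^{i+5}\|g\|_{C^{2i+5}}.
\]
Optimizing in $\e$ and using the embedding $W^{4,1}\subset C^0$, we obtain
\begin{equation}\label{interp}
\|g\|_{C^i(\cO)}\le C\|g\|_*^{1/2}\,\|g\|_{W^{2i+9,1}(\cO)}^{1/2}.
\end{equation}

In the last lemma, the variables are the normalized labels and one real parameter, and $d\mathsf y$ is the volume element in these variables.

\begin{lemma}\label{L_push}
Let $\Pi$ be a smooth map into $\R^4$ or $\R^7$, let $\mathcal V$ be an open set in the target, and let $\Theta\ge1$. Suppose that, on $\operatorname{supp}g\cap\Pi^{-1}(\mathcal V)$, the derivatives of $\Pi$ of order $i=1,\dots,j+1$ are $O(\Theta^i)$ and $D\Pi$ has a right inverse of norm $O(\Theta)$. Suppose also that $g\,(\psi\circ\Pi)$ has compact support for each $\psi\in C_c^\infty(\mathcal V)$. Then the image of $g\,d\mathsf y$ has a density whose norm in $W^{j,1}(\mathcal V)$ is at most $C\Theta^{C_*j}\|g\|_{W^{j,1}}$.
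\end{lemma}

\begin{proof}
The columns $\mathsf X_l$ of $D\Pi^T(D\Pi\,D\Pi^T)^{-1}$ are vector fields which satisfy $(\pa_l\psi)\circ\Pi=\mathsf X_l(\psi\circ\Pi)$. Their derivatives of order $i$ are $O(\Theta^{C_*(i+1)})$. An integration by parts shows that the derivative $\pa_l$ of the image of $g\,d\mathsf y$ is the image of $\operatorname{div}(g\mathsf X_l)\,d\mathsf y$. We repeat this $j$ times. Since a submersion maps an $L^1$ density to an $L^1$ density without increasing the norm, the result follows.
\end{proof}

\end{document}
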